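\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Chat}{\widehat{\mathbb{C}}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Cov}{\mathrm{Cov}}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\phi}{\varphi}

\title[A short proof of the mating theorem for Hecke groups]{A short proof of the mating theorem for\\ parabolic rational maps and Hecke groups}
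\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bullett, Lomonaco, Lyubich and Mukherjee showed that a degree $d$ rational map with a fully invariant, simply connected parabolic basin can be mated with the Hecke group $\cH_{d+1}$ by an algebraic correspondence. We give a short proof of their theorem in its full generality. A single quasiconformal surgery produces the dynamical plane of the correspondence. The polynomial that defines the correspondence is then written down as a product over the orbits of a rotation of order $d+1$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Bullett and Penrose \cite{BP} discovered that one algebraic correspondence can act as a quadratic map on part of the sphere and as the modular group on the rest. Bullett and Freiberger \cite{BF} conjectured that every degree $d$ polynomial with connected Julia set can be mated in this way with the Hecke group $\cH_{d+1}$. Since the group has a cusp, it is natural to replace polynomials by parabolic rational maps. The resulting problem was solved for $d=2$ by Bullett and Lomonaco \cite{BL1,BL2}, and its antiholomorphic counterpart in \cite{LLMM,LMM}. The holomorphic problem was solved in all degrees by Bullett, Lomonaco, Lyubich and Mukherjee \cite{BLLM}. See \cite{LM} for a survey.

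The two proofs in \cite{BLLM} share a plan. A preliminary surgery merges the critical points in the parabolic basin. The group is encoded by a circle map, which is compared with a Blaschke product by interpolating in cusps, with the help of Warschawski's theorem or of dividing arcs. A further surgery yields a pinched polynomial-like map. This map is finally lifted to a correspondence, either by welding or by passing to a double cover and a quotient of it. Related methods have since been applied to free products of cyclic groups \cite{BLR} and to entire maps \cite{DMP}.

The purpose of this paper is to give a shorter proof of the theorem of \cite{BLLM}. It rests on the following observations.
\begin{enumerate}
\item A petal can be enlarged until it contains all the critical values in the basin, so the preliminary surgery is unnecessary.
\item The basin can be compared directly with a sector in the upper half-plane. In the two cusps of a fundamental tile, the conjugacy is just the Fatou coordinate and its reciprocal. No circle map is needed, and there is nothing to interpolate in the cusps.
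\item The map $z+1/z$ places two copies of the filled Julia set on one sphere. A single surgery then gives both the dynamical plane of the correspondence and a global hybrid conjugacy.
\item Let $\tau$ be the rotation of order $d+1$ acting on the complement of these two copies, and put its fixed point at $\infty$. Then $z\,\tau(z)\cdots\tau^d(z)$ extends to a polynomial, and this polynomial defines the correspondence.
\end{enumerate}

Several ingredients are borrowed. Pulling back a quasiconformal map between fundamental domains goes back to Douady and Hubbard \cite{DH}. Surgeries that double the filled Julia set appear in \cite{BH}, \cite{BL2} and \cite[\S 6.2]{BLLM}; the last of these is the closest predecessor of our argument. Matching parabolic points through Fatou coordinates comes from Lomonaco \cite{Lom}. Replacing a geodesic by a curve that opens cusps into wedges is a device of \cite[Lemma~5.2]{BLLM}; compare \cite{LLMM,BLR}. Taking products over the fibres of a branched covering is classical \cite[\S 8]{For}.

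\subsection{Statement of the main result}

Throughout, $R$ is a rational map of degree $d\geq 2$, and $p$ is a parabolic fixed point of $R$ of multiplier $1$. We assume that $p$ has an immediate basin $\A$ which is fully invariant and simply connected. The \emph{filled Julia set} $K:=\Chat\setminus\A$ is then compact, connected and fully invariant.

The \emph{Hecke group} $\cH_{d+1}$ is generated by the rotation $\rho$ through $2\pi/(d+1)$ about the centre of a regular ideal $(d+1)$-gon $\Pi$, and the half-turn $\sigma$ about the point of one side nearest to that centre. We let it act on the upper half-plane $\HH$, and write $\alpha_j:=\sigma\circ\rho^j$ for $1\leq j\leq d$.

A \emph{$d:d$ holomorphic correspondence} on $\Chat$ is a multivalued map $z\to w$ whose graph is defined by a square-free polynomial of degree $d$ in each variable, with no factor in one variable alone. The \emph{deleted covering correspondence} $\Cov_0^P$ of a polynomial $P$ is given by $(P(w)-P(z))/(w-z)=0$. A set $N\supset Z$ is a \emph{neighbourhood of $Z$ pinched at} a finite set $F$ if $Z\setminus\Int N=F$.

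The following notion is that of \cite[Definitions~1.2 and~3.5]{BLLM}.

\begin{definition}\label{mating_def}
A $d:d$ holomorphic correspondence $\F$ is a \emph{mating} between $R$ and $\cH_{d+1}$ if the following hold.
\begin{enumerate}
\item The sphere is the disjoint union of a connected closed set $\cK$ and a simply connected domain $\Omega$, both non-empty and completely invariant.
\item The set $\cK$ is the union of a backward invariant set $\cK_-$ and a forward invariant set $\cK_+$ with exactly one common point $p_*$. A conformal map conjugates $\F|_{\cK_-}$ to $\F^{-1}|_{\cK_+}$.
\item A branch of $\F$ near $\cK_-$ is \emph{hybrid equivalent} to $R$. That is, there is a quasiconformal homeomorphism $\Phi$ of $\Chat$, with $\Phi(K)=\cK_-$, $\Phi(p)=p_*$ and $\overline\partial\Phi=0$ almost everywhere on $K$, which conjugates $R$ to a branch of $\F$ on a neighbourhood of $K$ pinched at $R^{-1}(p)$.
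\item A conformal isomorphism $\HH\to\Omega$ conjugates $\alpha_1,\dots,\alpha_d$ to the $d$ branches of $\F$ on $\Omega$.
\end{enumerate}
\end{definition}

\begin{mainthm}[\cite{BLLM}]
For every $R$ as above, there are a M\"obius involution $J$ and a polynomial $P$ of degree $d+1$ such that $\F=J\circ\Cov_0^P$ is a mating between $R$ and $\cH_{d+1}$.
\end{mainthm}

The point $p$ may have any number of attracting directions, and it may be a critical value of $R$.

\subsection{Organization of the paper}

Sections~\ref{map_sec} and~\ref{group_sec} describe a fundamental tile for the map and one for the group. In Section~\ref{surgery_sec} we match the tiles and perform the surgery. In Section~\ref{corr_sec} we construct $P$ and prove the Main Theorem.

We freely use the basic theory of quasiconformal maps \cite{Ahl,BrFa}, in particular the measurable Riemann mapping theorem, Weyl's lemma and the removability of smooth arcs. The other classical facts we need are stated where they occur.

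A \emph{polygon} will mean a closed Jordan disc in $\Chat$ bounded by finitely many regular $C^1$ arcs, with all interior angles in $(0,2\pi)$. Thus polygons have no cusps. We write $a\asymp b$ if $a/b$ stays between two positive constants, and we set
$$
\lambda:=2\cos\frac{\pi}{d+1}.
$$

\section{Parabolic rational maps}\label{map_sec}

\subsection{A large petal}

Normalize $p=0$, and let $\nu\geq1$ be the number of attracting directions at $p$. On a small sector of any opening less than $2\pi/\nu$ about an attracting direction, there is a univalent Fatou coordinate, asymptotic to a multiple of $z^{-\nu}$ (see \cite[\S 10]{Mil}, \cite[\S 21]{IY}). After scaling, translating and inverting it, we obtain a univalent map
$$
\psi:\{|\arg(\zeta+2\lambda)|<5\pi/6\}\to\A,\qquad R(\psi(\zeta))=\psi(\zeta+\lambda),
$$
whose image meets every orbit in $\A$. For some $c\neq0$ it satisfies
\begin{equation}\label{fatou_eq}
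\psi(\zeta)\sim c\,\zeta^{-1/\nu},\qquad \psi'(\zeta)\sim-\frac{c}{\nu}\,\zeta^{-1-1/\nu}\qquad(\zeta\to\infty).
\end{equation}
The second formula follows by Cauchy's estimate from the first, which holds on a wider sector. Put $\phi:=\psi^{-1}$ and
$$
S:=\{x+iy:\ x+|y|\geq0\},\qquad D_0:=\psi(\Int S).
$$
Thus $S$ is the sector $|\arg\zeta|\leq3\pi/4$. By \eqref{fatou_eq}, the set $\overline{D_0}=\psi(S)\cup\{p\}$ is a polygon with angle $3\pi/(2\nu)$ at $p$. We have $R(\psi(S))\subset D_0$, and every orbit in $\A$ enters $D_0$ and converges to $p$ within it.

\begin{lemma}\label{petal_lem}
There is a polygon $V\supset K$, whose only corner is $p$, such that
\begin{enumerate}
\item $\partial V\cap K=\{p\}$, and $D:=\Chat\setminus V$ coincides with $D_0$ near $p$;
\item $V\setminus K$ contains no critical value of $R$;
\item $U:=R^{-1}(V)$ is contained in $\Int V\cup\{p\}$.
\end{enumerate}
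\end{lemma}

\begin{proof}
Choose a compact connected set $E\subset\A$ that meets $D_0$ and contains all the critical values lying in $\A$. Take $n\geq1$ with $R^n(E)\subset D_0$, and put $G_n:=D_0$. For $k=n-1,\dots,0$ in turn, cover $R^k(E)$ by finitely many open round discs centred on it, so small that their union $G_k$ satisfies $R(\overline{G_k})\subset G_{k+1}$. Each $G_k$ is connected and meets $D_0$. Hence $G:=G_0\cup\dots\cup G_n$ is a domain. It contains $E$, coincides with $D_0$ near $p$, and satisfies
$$
\overline G\subset\A\cup\{p\},\qquad R(\overline G\setminus\{p\})\subset G.
$$
Taking the discs in general position, we ensure that $\Chat\setminus G$ is a finite disjoint union of polygons. Let $V$ be the one that contains the connected set $K$. Then (1) and (2) hold.

Every component of $R^{-1}(V)$ maps onto $V$, and therefore meets $R^{-1}(K)=K$. So $R^{-1}(V)$ is connected. It contains $K$ and avoids $\overline G\setminus\{p\}$, which gives (3). Finally, we round off the corners of $V$ other than $p$. A small enough change preserves (1)--(3).
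\end{proof}

Note that $U$ is a neighbourhood of $K$ pinched at $R^{-1}(p)$.

\subsection{The fundamental tile}\label{tile_subsec}

The arc $\gamma:=\partial V\setminus\{p\}$ is properly embedded in the disc $\A$. It divides $\A$ into two closed topological half-planes, $D\cup\gamma$ and
$$
X:=V\setminus K.
$$
Since $X$ is simply connected and contains no critical value, $R^{-1}(X)$ consists of $d$ disjoint closed half-planes $X_1,\dots,X_d$, each mapped univalently onto $X$. They lie in $\Int X$ by Lemma~\ref{petal_lem}(3). Let $\gamma_j$ be the preimage of $\gamma$ in $X_j$, and define the \emph{tile}
$$
W:=X\setminus(\Int X_1\cup\dots\cup\Int X_d)=X\cap R^{-1}(D\cup\gamma).
$$
The tile is obtained from $\A$ by removing the interiors of $d+1$ disjoint closed half-planes. So it is homeomorphic to a closed disc minus $d+1$ boundary points, and its sides are $\gamma,\gamma_1,\dots,\gamma_d$. To describe its ends, we use the half-strips
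$$
\Sigma^\pm:=\{x+iy:\ \pm y\geq L,\ -\lambda\leq x+|y|\leq0\}.
$$

\begin{lemma}\label{ends_lem}
For large $L$, there are $d+1$ disjoint crosscuts that divide $W$ into a polygon $W_0\subset\A$, the two cusps $\psi(\Sigma^\pm)$, and $d-1$ further ends $T_1,\dots,T_{d-1}$. Each $\overline{T_j}$ is a polygon of the form $T_j\cup\{q_j\}$, where $q_j\in R^{-1}(p)\setminus\{p\}$.
\end{lemma}

\begin{proof}
Let $S_L$ be $S$ minus the square $\{|x|<L,\ |y|<L\}$, and let $T:=\psi(S_L)$. For large $L$, the set $T\cup\{p\}$ is a small polygon and a neighbourhood of $p$ in $\overline D$, and $T$ contains no critical value. Hence $R^{-1}(T)$ consists of $d$ disjoint copies of $T$, and $W\setminus R^{-1}(T)$ is relatively compact in $\A$.

As $R$ is locally injective at $p$, exactly one copy lies near $p$, namely $\psi(S_L-\lambda)$. It meets $W$ in
$$
\psi\big((S_L-\lambda)\setminus\Int S\big)=\psi(\Sigma^+)\cup\psi(\Sigma^-).
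$$
Each other copy $T_j$ lies near a point $q_j\in R^{-1}(p)\setminus\{p\}\subset\Int V$, and so is contained in $W$. If $R$ has local degree $m_j$ at $q_j$, then $T_j\cup\{q_j\}$ is a polygon with angle $3\pi/(2m_j\nu)$ at $q_j$. This accounts for all $d+1$ ends of $W$. The crosscuts meet the sides of $W$ transversally, so the remaining piece is a polygon.
\end{proof}

The points $q_j$ need not be distinct. We orient $\gamma$ so that $X$ lies on its left; it then runs from $\psi(\Sigma^-)$ to $\psi(\Sigma^+)$. We number the other sides consecutively around $W$, so that $\gamma_1$ borders $\psi(\Sigma^-)$, $\gamma_d$ borders $\psi(\Sigma^+)$, and $T_j$ lies between $\gamma_j$ and $\gamma_{j+1}$.

\section{Hecke group and the associated tile}\label{group_sec}

We use the generators
$$
\sigma(z)=-1/z,\qquad\rho(z)=-\lambda-1/z.
$$
Indeed, $\rho$ fixes $o:=-e^{-\pi i/(d+1)}$ with multiplier $e^{2\pi i/(d+1)}$, and $\rho(0)=\infty$. So the points $x_j:=\rho^{-j}(0)$, which are ordered as
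$$
0=x_0>x_1>\dots>x_d=-\infty,
$$
are the vertices of a regular ideal $(d+1)$-gon $\Pi$ centred at $o$. The imaginary axis is a side of $\Pi$, and its point nearest to $o$ is the fixed point $i$ of $\sigma$. The map $\alpha_j$ sends the interval $(x_j,x_{j-1})$ onto $(-\infty,0)$, and
\begin{equation}\label{parabolic_eq}
\alpha_d(z)=z+\lambda,\qquad\frac1{\alpha_1(z)}=\frac1z+\lambda.
\end{equation}

In analogy with Section~\ref{tile_subsec}, we define
$$
X':=\{z\in\HH:\arg z\geq3\pi/4\},\qquad\gamma':=\{z\in\HH:\arg z=3\pi/4\},
$$
and put $X_j':=\alpha_j^{-1}(X')$ and $\gamma_j':=\alpha_j^{-1}(\gamma')$. We orient $\gamma'$ from $0$ to $\infty$, so that $X'$ lies on its left. See Figure~\ref{tile_fig}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=3]
\fill[gray!20] (0,0) arc (45:135:0.5) arc (45:135:0.5) -- (-2.414,1) -- (-1,1) -- cycle;
\draw (-2.6,0)--(1.25,0);
\draw[thick] (-1,1)--(0,0) arc (45:135:0.5) arc (45:135:0.5) -- (-2.414,1);
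\draw[thick] (0,0)--(1,1);
\node at (-1.25,0.55) {$W'$};
\node at (0,0.65) {$N$};
\node at (0.85,0.25) {$\sigma(X')$};
\node at (-2.2,0.25) {$X_3'$};
\node at (-1.06,0.068) {\tiny $X_2'$};
\node at (-0.354,0.068) {\tiny $X_1'$};
\node at (-0.68,0.82) {$\gamma'$};
\node[below] at (0,0) {$x_0=0$};
\node[below] at (-0.707,0) {$x_1$};
\node[below] at (-1.414,0) {$x_2=-\lambda$};
\end{tikzpicture}
\caption{The tile $W'$ for $d=3$. The sector $X'$ is everything to the left of $\gamma'$. The sector $N$ is used in Section~\ref{surgery_subsec}.}
\label{tile_fig}
\end{figure}

\begin{lemma}\label{group_lem}
The sets $X_1',\dots,X_d'$ are disjoint and lie in $\Int X'$. For every infinite sequence $(j_n)$, the sets $\alpha_{j_1}^{-1}\circ\dots\circ\alpha_{j_n}^{-1}(X')$ have empty intersection.
\end{lemma}

\begin{proof}
On $\HH$ we have
$$
\arg\alpha_1(z)+\dots+\arg\alpha_d(z)=\arg z,
$$
since both sides are bounded harmonic functions with the same boundary values off a finite set. All the arguments lie in $(0,\pi)$, and the first claim follows.

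Let $Q:=\{z\in\HH:\arg z>\pi/2\}\supset X'$. The hyperbolic half-planes $\alpha_{j_1}^{-1}\circ\dots\circ\alpha_{j_n}^{-1}(Q)$ are strictly nested. They are therefore bounded by distinct edges of the tessellation of $\HH$ by the translates of $\Pi$. A segment from $1+i$ to a common point of these half-planes would cross all of these edges. This is impossible, because the tessellation is locally finite.
\end{proof}

The tile
$$
W':=X'\setminus(\Int X_1'\cup\dots\cup\Int X_d')
$$
has sides $\gamma',\gamma_1',\dots,\gamma_d'$. The side $\gamma_j'$ is an arc of a circle or line from $x_{j-1}$ to $x_j$, and it meets the real axis at angle $\pi/4$. So $W'$ has right angles at $x_1,\dots,x_{d-1}$, and cusps at $\infty$ and $0$. By \eqref{parabolic_eq}, for large $L$ these cusps are
\begin{equation}\label{cusps_eq}
\begin{aligned}
W'\cap\{\im z\geq L\}&=\Sigma^+,\\
W'\cap\{\im(1/z)\leq-L\}&=\{1/\zeta:\zeta\in\Sigma^-\}.
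\end{aligned}
\end{equation}
We fix $L>2$ so large that both \eqref{cusps_eq} and Lemma~\ref{ends_lem} hold.

\section{Mating parabolic rational maps with the Hecke group}\label{surgery_sec}

In this section, lengths, distances and norms of derivatives refer to the spherical metric.

\subsection{Quasiconformal compatibility of the tiles}

We recall two theorems of Ahlfors and Beurling--Ahlfors (see \cite[Chapter~IV]{Ahl}, \cite[Chapter~2]{BrFa}). A Jordan curve is a quasicircle if any two of its points are joined by a subarc of diameter comparable to their distance. An orientation-preserving quasisymmetric homeomorphism between the boundaries of two quasidiscs extends to a quasiconformal homeomorphism of $\Chat$ carrying one disc to the other. We need only the following consequence.

\begin{lemma}\label{ext_lem}
Let $A$ and $B$ be polygons, and let $f:\partial A\to\partial B$ be an orientation-preserving homeomorphism that is $C^1$ off a finite set. Suppose that $\|Df(z)\|\asymp\dist(z,q)^k$ for some $q\in\partial A$ and $k\geq0$. Then $f$ extends to a quasiconformal homeomorphism of $\Chat$ carrying $A$ onto $B$.
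\end{lemma}

\begin{proof}
Since there are no cusps, the distance between two points of $\partial A$ or of $\partial B$ is comparable to the length of the shorter boundary arc joining them. In particular, both curves are quasicircles. For an arc $I\subset\partial A$ of length $|I|$, integration gives
$$
|f(I)|\asymp|I|\,\big(|I|+\dist(I,q)\big)^k.
$$
So adjacent arcs of equal length have images of comparable length, and $f$ is quasisymmetric.
\end{proof}

Let $h:\gamma\to\gamma'$ be the homeomorphism that equals $\phi$ on $\gamma\cap\psi(\Sigma^+)$, equals $1/\phi$ on $\gamma\cap\psi(\Sigma^-)$, and has constant speed on the compact arc in between. It preserves orientation. By \eqref{fatou_eq}, the spherical derivatives of $\phi$ and $1/\phi$ at $z=\psi(\zeta)$ are comparable to $|\zeta|^{-2}|\zeta|^{1+1/\nu}\asymp|z|^{\nu-1}$ for large $\zeta$. Hence
\begin{equation}\label{h_eq}
\|Dh(z)\|\asymp\dist(z,p)^{\nu-1}.
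\end{equation}

\begin{proposition}\label{conj_prop}
The map $h$ extends to a homeomorphism $g:X\to X'$, quasiconformal in the interior, such that $g\circ R=\alpha_j\circ g$ on $X_j$ for $1\leq j\leq d$.
\end{proposition}

\begin{proof}
We first construct $g:W\to W'$. On the sides, put
\begin{equation}\label{sides_eq}
g:=h\ \text{ on }\gamma,\qquad g:=\alpha_j^{-1}\circ h\circ R\ \text{ on }\gamma_j.
\end{equation}
This maps the sides of $W$ onto those of $W'$, preserving their orientation and cyclic order. In the cusps, put
$$
g:=\phi\ \text{ on }\psi(\Sigma^+),\qquad g:=1/\phi\ \text{ on }\psi(\Sigma^-).
$$
This agrees with \eqref{sides_eq}, because of \eqref{parabolic_eq} and the relation $\phi\circ R=\phi+\lambda$. By \eqref{cusps_eq}, it maps the cusps of $W$ conformally onto those of $W'$.

Now consider the $d-1$ crosscuts that cut the ends $T_j$ off $W$. Join the $g$-images of their endpoints by disjoint smooth crosscuts of $W'$, transverse to the sides and avoiding the cusps. Let $g$ map crosscut to crosscut with constant speed. The new crosscuts divide the closure of the remaining part of $W'$ into $d$ polygons. Setting $g(q_j):=x_j$ on $\partial T_j$, we have mapped the boundaries of $W_0,\overline{T_1},\dots,\overline{T_{d-1}}$ onto the boundaries of these polygons. On $\partial W_0$ we have $\|Dg\|\asymp1$. On $\partial T_j$, formulas \eqref{h_eq} and \eqref{sides_eq} give
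$$
\|Dg(z)\|\asymp\dist(z,q_j)^{m_j\nu-1},
$$
where $m_j$ is the local degree of $R$ at $q_j$. Lemma~\ref{ext_lem} extends $g$ over each of the $d$ polygons. The result is a homeomorphism $g:W\to W'$ that is quasiconformal in the interior.

It remains to pull back. Let $r_j:X\to X_j$ be the inverse branches of $R$. For a finite, possibly empty, word $\omega=j_1\dots j_n$, write
$$
r_\omega:=r_{j_1}\circ\dots\circ r_{j_n},\qquad a_\omega:=\alpha_{j_1}^{-1}\circ\dots\circ\alpha_{j_n}^{-1}.
$$
The tiles $r_\omega(W)$ cover $X$, because every orbit in $\A$ enters $D$. Since the $X_j$ are disjoint and lie in $\Int X$, two distinct tiles meet only if they have the form $r_\omega(W)$ and $r_{\omega j}(W)$. In that case they meet along $r_\omega(\gamma_j)$, and together they cover a neighbourhood of this arc. By Lemma~\ref{group_lem}, the tiles $a_\omega(W')$ cover $X'$ in the same pattern.

Define $g:=a_\omega\circ g\circ r_\omega^{-1}$ on $r_\omega(W)$. By \eqref{sides_eq}, these definitions agree on common sides. They give a homeomorphism $X\to X'$ with $g\circ r_j=\alpha_j^{-1}\circ g$. The maps $r_\omega$ and $a_\omega$ are conformal, so $g$ has the same dilatation bound on every tile. The sides are smooth arcs, so $g$ is quasiconformal in $\Int X$.
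\end{proof}

\subsection{The surgery}\label{surgery_subsec}

We now attach one copy of $K$ to $\HH$ along the sector $X'$, and another along $\sigma(X')$.

\begin{proposition}\label{surgery_prop}
There exist a quasiconformal homeomorphism $\Phi$ of $\Chat$, a M\"obius involution $J$, and a conformal isomorphism
$$
\Psi:\HH\to\Omega:=\Chat\setminus\big(\Phi(K)\cup J(\Phi(K))\big)
$$
such that
\begin{enumerate}
\item $J$ fixes $\Phi(p)$, and $\Phi(V)\cap J(\Phi(V))=\{\Phi(p)\}$;
\item $\overline\partial\Phi=0$ almost everywhere on $K$;
\item $\Phi=\Psi\circ g$ on $X$, and $\Psi\circ\sigma=J\circ\Psi$ on $\HH$.
\end{enumerate}
\end{proposition}

\begin{proof}
The map $\theta(z):=z+1/z$ satisfies $\theta\circ\sigma=-\theta$. It sends the sector $N:=\{\pi/4<\arg z<3\pi/4\}$ conformally onto $\Chat\setminus(Y\cup(-Y))$, where
$$
Y:=\big\{x+iy:\ x\leq-\sqrt{2+y^2}\big\}\cup\{\infty\}.
$$
The set $Y$ is a polygon with a right angle at $\infty$. Its boundary is $\theta(\gamma')\cup\{\infty\}$, and $Y\cap(-Y)=\{\infty\}$.

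Sending $p$ to $\infty$, we regard $\theta\circ h$ as an orientation-preserving homeomorphism $\partial V\to\partial Y$. It satisfies the estimate \eqref{h_eq}, since the only critical points of $\theta$ are $\pm1$. By Lemma~\ref{ext_lem}, it extends to a quasiconformal homeomorphism $\Phi_0$ of $\Chat$ with $\Phi_0(V)=Y$. Put $K_0:=\Phi_0(K)$ and
$$
\Psi_0:=
\begin{cases}
\Phi_0\circ g^{-1}&\text{on }X',\\
\theta&\text{on }N,\\
-\Phi_0\circ g^{-1}\circ\sigma&\text{on }\sigma(X').
\end{cases}
$$
The formulas match along $\gamma'$ and $\sigma(\gamma')$. Their images are the disjoint sets $Y\setminus K_0$, $\theta(N)$ and $-(Y\setminus K_0)$. So $\Psi_0$ is a quasiconformal homeomorphism from $\HH$ onto $\Chat\setminus(K_0\cup(-K_0))$, and $\Psi_0\circ\sigma=-\Psi_0$.

Let $\mu$ be the Beltrami coefficient of $\Psi_0^{-1}$ on $\Psi_0(\HH)$, of $\Phi_0^{-1}$ on $K_0$, and of $z\mapsto\Phi_0^{-1}(-z)$ on $-K_0$. Then $\|\mu\|_\infty<1$, and $\mu$ is invariant under $z\mapsto-z$. Let $\kappa$ be a quasiconformal homeomorphism of $\Chat$ with Beltrami coefficient $\mu$. The maps
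$$
\Psi:=\kappa\circ\Psi_0\qquad\text{and}\qquad J(z):=\kappa(-\kappa^{-1}(z))
$$
are conformal by Weyl's lemma, and $\Phi:=\kappa\circ\Phi_0$ satisfies (2). Properties (1) and (3) are inherited from $\Phi_0$, $\Psi_0$ and $z\mapsto-z$.
\end{proof}

\section{From the surgery to algebraic correspondences}\label{corr_sec}

We keep the notation of Proposition~\ref{surgery_prop}. After a M\"obius change of coordinate, we may assume that $\Psi(o)=\infty$. Then
$$
\tau:=\Psi\circ\rho\circ\Psi^{-1}
$$
is a conformal automorphism of $\Omega$ fixing $\infty$, and each of its other orbits has $d+1$ points. We set
$$
\cK_-:=\Phi(K),\qquad\cK_+:=J(\cK_-),\qquad\cU:=\Phi(U),\qquad\cV:=J(\Phi(V)),
$$
and
$$
u:=J\circ\Phi\circ R\circ\Phi^{-1}.
$$
The map $u$ is quasiregular of degree $d$ on $\Chat$, with $u^{-1}(\cV)=\cU$ and $u^{-1}(\cK_+)=\cK_-$. Preimages under $u$ will be counted with multiplicity.

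\subsection{Constructing the polynomial $P$}

\begin{proposition}\label{poly_prop}
The function $\prod_{k=0}^d\tau^k(z)$ extends from $\Omega$ to a polynomial $P$ of degree $d+1$. Moreover,
\begin{align}
\Cov_0^P(z)&=\{\tau(z),\dots,\tau^d(z)\}&&\text{for }z\in\Omega,\label{cov_omega_eq}\\
\Cov_0^P(z)&=u^{-1}(z)&&\text{for }z\in\cV.\label{cov_v_eq}
\end{align}
\end{proposition}

\begin{proof}
By Propositions~\ref{conj_prop} and~\ref{surgery_prop}(3), on $X_j$ we have
$$
u\circ\Phi=J\circ\Psi\circ g\circ R=\Psi\circ\sigma\circ\alpha_j\circ g=\Psi\circ\rho^j\circ g=\tau^j\circ\Phi.
$$
So $u=\tau^j$ on $\Phi(X_j)$, and these sets make up $\cU\cap\Omega$. On the rest of $\cU$, which is $\cK_-$, we have $\overline\partial u=0$ almost everywhere, by Proposition~\ref{surgery_prop}(2) and the invariance of $K$. Hence $u:\Int\cU\to\Int\cV$ is a proper holomorphic map of degree $d$.

A point $z\in\cV\cap\Omega$ has one preimage in each of the disjoint sets $\Phi(X_j)$, so
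\begin{equation}\label{fibre_eq}
u^{-1}(z)=\{\tau^{-1}(z),\dots,\tau^{-d}(z)\},
\end{equation}
and these points are distinct. Therefore the fixed point $\infty$ of $\tau$ is not in $\cV$. Nor is it in $\cU$, since otherwise $\infty=u(\infty)\in\cV$. Thus $\cU$ and $\cV$ are compact subsets of $\C$. Their interiors are disjoint by Proposition~\ref{surgery_prop}(1).

Define
$$
P(z):=
\begin{cases}
\prod_{k=0}^d\tau^k(z)&\text{for }z\in\Omega,\\[2pt]
z\prod_{u(v)=z}v&\text{for }z\in\Int\cV,\\[2pt]
P(u(z))&\text{for }z\in\Int\cU.
\end{cases}
$$
The second formula agrees with the first on $\Omega\cap\Int\cV$, by \eqref{fibre_eq}. The third agrees with the first on $\Omega\cap\Int\cU$, where $u$ is locally a power of $\tau$. The second and third formulas define bounded holomorphic functions. The first has a pole of order $d+1$ at $\infty$, and is bounded outside any $\tau$-invariant neighbourhood of $\infty$; such neighbourhoods can be taken arbitrarily small.

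The three open sets cover the sphere except for the finite set $\Phi(R^{-1}(p))$, near which $P$ is bounded. These singularities are removable, so $P$ is a polynomial of degree $d+1$. Let $b$ be its leading coefficient.

For $z\in\Omega\setminus\{\infty\}$, the polynomial $P$ takes the same value at the $d+1$ distinct points $\tau^k(z)$. They therefore form a whole fibre. This proves \eqref{cov_omega_eq}, the case $z=\infty$ being clear. Likewise, if $z\in\Int\cV$ is not a critical value of $u$, then $P$ takes the same value at the $d+1$ distinct points of $\{z\}\cup u^{-1}(z)$. Hence
\begin{equation}\label{factor_eq}
P(w)-P(z)=b\,(w-z)\prod_{u(v)=z}(w-v).
\end{equation}
By continuity this holds for all $z\in\cV$, which proves \eqref{cov_v_eq}.
\end{proof}

\subsection{The correspondence is a mating}

\begin{proof}[Proof of the Main Theorem]
The symmetric polynomial $(P(w)-P(z))/(w-z)$ has degree $d$ in $w$ and constant leading coefficient, and its roots are simple for $z\in\Omega\setminus\{\infty\}$. So $\F:=J\circ\Cov_0^P$ is a $d:d$ holomorphic correspondence. By the symmetry of $\Cov_0^P$,
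\begin{equation}\label{reverse_eq}
\F^{-1}=\Cov_0^P\circ J=J\circ\F\circ J.
\end{equation}
We check the four conditions of Definition~\ref{mating_def}, with $\cK:=\cK_-\cup\cK_+$ and $p_*:=\Phi(p)$.

(1) The domain $\Omega=\Psi(\HH)$ is simply connected. It is preserved by $J$ and, by \eqref{cov_omega_eq}, by $\Cov_0^P$. So $\Omega$ and its complement $\cK$ are completely invariant under $\F$. The set $\cK$ is connected, being the union of two connected sets that contain $p_*$.

(2) Proposition~\ref{surgery_prop}(1) gives $\cK_-\cap\cK_+=\{p_*\}$. By \eqref{cov_v_eq},
$$
\F(\cK_+)=J(u^{-1}(\cK_+))=J(\cK_-)=\cK_+.
$$
It now follows from \eqref{reverse_eq} that $\F^{-1}(\cK_-)=\cK_-$, and that $J$ conjugates $\F|_{\cK_-}$ to $\F^{-1}|_{\cK_+}$.

(3) By \eqref{cov_v_eq} and symmetry, $u$ is a branch of $\Cov_0^P$ on $\cU$. So $J\circ u=\Phi\circ R\circ\Phi^{-1}$ is a branch of $\F$ on $\cU=\Phi(U)$. The set $U$ is a neighbourhood of $K$ pinched at $R^{-1}(p)$, and $\Phi$ is a quasiconformal homeomorphism of $\Chat$ with $\overline\partial\Phi=0$ almost everywhere on $K$.

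(4) By \eqref{cov_omega_eq}, the branches of $\F$ on $\Omega$ are $J\circ\tau^j=\Psi\circ\alpha_j\circ\Psi^{-1}$ for $1\leq j\leq d$.
\end{proof}

\begin{remark}
Formula \eqref{factor_eq} also recovers the description of the critical points of $P$ in \cite[\S 6.2]{BLLM}. The point $p_*$ is a simple critical point. The other finite critical points are the $\Phi$-images of the $d-1$ critical points of $R$ in $K$, with the same multiplicities.
\end{remark}

\end{document}
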